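\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Def}{\mathcal{D}}

\title[The Variational Problem for the Spectral Action]{The Variational Problem for the Spectral Action of Robertson-Walker Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the full spectral action as a functional on all Robertson-Walker metrics on the 4-sphere. For completely monotone test functions we prove that it is strictly smaller than its cosmological term, for every scale factor and every energy scale $\Lambda$. We also prove that the difference, divided by $\Lambda^2$, $\Gamma$-converges to a multiple of the Einstein-Hilbert action. We conclude that the round sphere maximizes the spectral action at fixed volume up to $o(\Lambda^2)$, and that any metrics which do so converge to the round sphere. No bound on the curvature or on the derivatives of the scale factor is assumed.
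\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In noncommutative geometry the metric of a space is encoded in its Dirac operator $D$ \cite{ConBook}, and the spectral action principle \cite{ChaConSAP} takes
\[
S_\Lambda=\Tr f(D^2/\Lambda^2)
\]
as the action for gravity. For a fixed closed spin 4-manifold one has
\begin{equation}\label{expansion}
S_\Lambda=f_4\Lambda^4\,\mathbf{a}_0+f_2\Lambda^2\,\mathbf{a}_2+O(1),\qquad
\mathbf{a}_0=\frac{{\rm Vol}}{4\pi^2},\quad \mathbf{a}_2=-\frac{1}{48\pi^2}\int {\rm Scal}\,dvol,
\end{equation}
where $f_4=\int_0^\infty uf(u)\,du$ and $f_2=\int_0^\infty f(u)\,du$. When the volume is held fixed, as proposed in \cite{ChaConUncanny}, the cosmological term is a constant, and one expects the Einstein-Hilbert term to govern the variational problem.

The expansion does not justify this expectation. Its remainder depends on the metric, whereas a variational problem involves all metrics at once. These include metrics that oscillate or break up at the length scale $1/\Lambda$, for which the higher order terms are as large as the first one. In fact the expectation is false for test functions close to a sharp cutoff, as explained in \S\ref{sharpcutoff}.

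With cosmological applications in view, Chamseddine and Connes \cite{ChaConRW} computed the terms up to $a_{10}$ of the expansion for Robertson-Walker metrics $dt^2+a(t)^2d\sigma^2$. Fathizadeh, Ghorbanpour and Khalkhali \cite{FGK} computed $a_{12}$ and proved the rationality of the coefficients of all the terms. The terms were later expressed as periods \cite{FatMar}, and to all orders by means of Brownian bridge integrals and Bell polynomials \cite{FKM}. These results concern the expansion for one metric at a time.

The aim of this paper is to control the spectral action itself, uniformly over all smooth Robertson-Walker metrics on $\mathbb{S}^4$. We call a test function \emph{admissible} if
\[
f(u)=\int_0^\infty e^{-su}\,d\mu(s)
\]
for a nonzero finite positive measure $\mu$ on $(0,\infty)$ with $f_4=\int s^{-2}d\mu<\infty$. Then $f_2=\int s^{-1}d\mu$, and \eqref{expansion} follows by integrating the heat expansion. Examples are $e^{-u}$, $e^{-\sqrt u}$, $(1+u)^{-k}$ for $k>2$, and the function for which $S_\Lambda$ is the von Neumann entropy of the fermionic second quantization \cite{ChaConSui}.

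For admissible $f$ we prove three results. First, the total correction to the cosmological term has a sign at all scales:
\begin{equation}\label{intro1}
S_\Lambda<f_4\Lambda^4\,\frac{{\rm Vol}}{4\pi^2}\qquad\text{for every scale factor and every }\Lambda>0.
\end{equation}
Second, the difference of the two sides, divided by $f_2\Lambda^2$, $\Gamma$-converges to $-\mathbf{a}_2$. Third,
\begin{equation}\label{intro2}
\sup_{{\rm Vol}=V}S_\Lambda=f_4\Lambda^4\,\frac{V}{4\pi^2}-f_2\Lambda^2\Big(\frac{V}{6\pi^2}\Big)^{1/2}+o(\Lambda^2),
\end{equation}
and metrics that reach the supremum up to $o(\Lambda^2)$ converge to the round sphere, that is, to Euclidean de Sitter space. The supremum is the relevant extremum because these metrics lie in one conformal class, along which the Euclidean gravitational action has the reversed sign \cite{GHP}. The infimum will be seen to be zero.

Extremal properties of round spheres are known for the first Dirac eigenvalue \cite{Hij}, for determinants \cite{BCY}, and for integer zeta values of conformally covariant scalar operators \cite{Mor2}. For heat traces, the closest results known to us concern $\mathbb{S}^2$. They are the local theorem of Morpurgo \cite{Mor1} for the Laplacian, and the perturbative and numerical study of Fischetti, Wallis and Wiseman \cite{FWW}, who include the Dirac operator and conjecture a global statement.

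Our argument borrows three ideas. The reduction of a radial eigenvalue problem in dimension four to the Lieb-Thirring inequality with exponent $3/2$ \cite{LieThi} is due to Glaser, Grosse and Martin \cite{GGM}. The use of a triangular basis to handle a complex potential is in the spirit of Frank, Laptev, Lieb and Seiringer \cite{FLLS}. The completion of a square by a cumulative mass matrix is the method of Read and Schulz \cite{ReaSch}, which extends that of Benguria and Loss \cite{BenLos}. The new ingredients are a summation over the discrete spectrum of $\mathbb{S}^3$ that loses nothing in the first two terms, and a sharp lower bound for the Lieb-Thirring remainder that comes from the failure of the operator to be normal.

In \S\ref{Dirac} we separate variables and study the eigenvalues as functions of a continuous angular momentum. The Lieb-Thirring inequality and its remainder are recorded in \S\ref{LT}. In \S\ref{Bound} we carry out the summation and prove \eqref{intro1}. In \S\ref{Gradient} we recover the gradient term of the Einstein-Hilbert action from the remainder. The $\Gamma$-convergence and \eqref{intro2} are proved in \S\ref{Main}, and \S\ref{Conclusions} summarizes the results and what remains open.

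\section{The Dirac Operator in Conformal Time}\label{Dirac}

\subsection{Separation of variables.}

In the conformal time $x=\int dt/a(t)$, a smooth Robertson-Walker metric on $\mathbb{S}^4$ is written as
\[
ds^2=a(x)^2(dx^2+d\sigma^2),\qquad x\in\R,
\]
where $d\sigma^2$ is the unit round metric on $\mathbb{S}^3$. From now on a prime denotes $d/dx$, and $\|\cdot\|_r$ is the norm of $L^r(\R,dx)$. We denote the set of these scale factors by $\mathcal{R}$. They are smooth and positive, and $a,a'=O(e^{-|x|})$. The unit round sphere corresponds to $a=\sech x$. Integration of the formulas in \cite{ChaConRW,FGK} gives
\[
\mathbf{a}_0=\frac12\int a^4\,dx,\qquad \mathbf{a}_2=-\frac14\int(a'^2+a^2)\,dx=-\frac14\|a\|_{H^1}^2.
\]

For $\re m>0$ let $K_m=\sqrt a\,(\frac{d}{dx}+m)^{-1}\sqrt a$, which has the kernel
\[
\sqrt{a(x)}\,e^{-m(x-y)}\,1_{x>y}\,\sqrt{a(y)}.
\]
This is a holomorphic family of injective Hilbert-Schmidt operators, and
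\begin{equation}\label{gauge}
K_{m+i\xi}=e^{-i\xi x}K_m\,e^{i\xi x},\qquad \xi\in\R.
\end{equation}
For $m>0$ let $E_1(m)\le E_2(m)\le\cdots$ be the reciprocals of its singular values, and put
\[
N_m(E)=\#\{j:E_j(m)\le E\},\qquad Z_m=\sum_je^{-E_j(m)^2}.
\]
The symbol $\sum_m$ always denotes summation over $m=\frac32,\frac52,\dots$.

\begin{lemma}\label{separation}
The eigenvalues of $D^2$ are the numbers $E_j(m)^2$, $m=\frac32,\frac52,\dots$, each taken $4(m^2-\frac14)$ times. In particular, $\Tr e^{-D^2}=4\sum_m(m^2-\frac14)Z_m$.
\end{lemma}

\begin{proof}
Let $D_c$ be the Dirac operator of the cylinder $\R\times\mathbb{S}^3$. By conformal covariance, the unitary map $\psi\mapsto a^2\psi$ transforms $D$ into $a^{-1/2}D_c\,a^{-1/2}$ on smooth spinors supported away from the poles. Such spinors are dense in $H^1(\mathbb{S}^4)$, so $D$ is invertible with inverse $\sqrt a\,D_c^{-1}\sqrt a$. The chiral components of $D_c$ are $\pm\frac{d}{dx}+D_3$, where the Dirac operator $D_3$ of $\mathbb{S}^3$ has the eigenvalues $\pm m$, each with multiplicity $m^2-\frac14$ \cite{ChaConRW}. Every eigenvector of $D_3$ therefore contributes the eigenvalues $\pm E_j(m)$ to $D$.
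\end{proof}

\subsection{Dependence of the eigenvalues on the angular momentum.}

We write $K_m^T$ for the operator with the transposed kernel.

\begin{lemma}\label{mdependence}
\begin{enumerate}
\item[(i)] If $\re m>0$, every nonzero eigenvalue of $K_mK_m^T$ has the form $E^{-2}$ with $|\arg E|\le|\arg m|$.
\item[(ii)] For $m>0$ the numbers $E_j(m)$ are distinct and analytic in $m$, and $E_j(m)\ge\max(m/\|a\|_\infty,\sqrt j/\|a\|_1)$. For every $\lambda>0$, $N_{\lambda E}(E)$ is nondecreasing in $E$.
\item[(iii)] If $W\ge0$ decays rapidly at infinity and $EW(E)$ is nonincreasing, then $\int_0^\infty W(E)N_m(E)\,dE$ is a convex nonincreasing function of $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvector with eigenvalue $E^{-2}$ has the form $\sqrt a\,\psi_1$, where $\psi=(\psi_1,\psi_2)\in H^1$ solves the Zakharov-Shabat system
\begin{equation}\label{ZS}
\psi_1'+m\psi_1=Ea\psi_2,\qquad-\psi_2'+m\psi_2=Ea\psi_1.
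\end{equation}
Multiply these equations by $\bar\psi_2,\bar\psi_1$, add, integrate and take imaginary parts. Then do the same with $\bar\psi_1,\bar\psi_2$ and real parts. This gives
\[
\im E\int a|\psi|^2=2\im m\,\re\int\psi_1\bar\psi_2,\qquad
\re m\int|\psi|^2=2\re E\,\re\int a\psi_1\bar\psi_2.
\]
Hence $|\im E|\re m\le|\im m|\,|\re E|$, which proves (i).

Two $H^1$ solutions of \eqref{ZS} have zero Wronskian. For real $m$ the eigenvalues are therefore simple and depend analytically on $m$. The lower bounds come from the operator and Hilbert-Schmidt norms of $K_m$. Applying (i) at $m+i\xi$ and letting $\xi\to0$, we get $m|dE_j/dm|\le E_j$. Thus $E_j(m)/m$ is nonincreasing, and (ii) follows.

The function $\log\|\wedge^kK_m\|$ is subharmonic, and by \eqref{gauge} it depends only on $\re m$. So $-\sum_{j\le k}\log E_j(m)$ is convex, and the same is true of
\[
n_m(E)=\int_0^EN_m(y)\frac{dy}{y}=\max_{k\ge0}\sum_{j\le k}\log\frac{E}{E_j(m)}.
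\]
This function of $m$ is nonnegative and vanishes for large $m$, so it is nonincreasing. The integral in (iii) equals $\int n_m(E)\,d(-EW(E))$.
\end{proof}

For $E>0$ we define
\[
\kappa_j(E)=\max\{m\ge\tfrac1{10}:E_j(m)\le E\},\qquad A(E)=\sum_j\kappa_j(E),
\]
where $j$ runs over the finitely many indices for which the set is nonempty. Then $E_j(\kappa_j(E))=E$, the numbers $\kappa_j(E)$ are distinct, and $A$ is nondecreasing. For every $F\ge0$,
\begin{equation}\label{count}
\int_{1/10}^\infty F(m)N_m(E)\,dm\le\sum_j\int_{1/10}^{\kappa_j(E)}F(m)\,dm.
\end{equation}

\section{A Lieb-Thirring Inequality and its Remainder}\label{LT}

\subsection{A triangular basis.}

Fix $E>0$, and put
\[
h=1/E,\quad k_j=h\kappa_j(E),\quad p=-ih\tfrac{d}{dx},\quad L=p^2-a^2,\quad H=L-iha'.
\]
Let $\psi$ be a nonzero real $H^1$ solution of \eqref{ZS} with $m=\kappa_j(E)$. The function $\phi_j=\psi_1+i\psi_2$ vanishes nowhere and satisfies $h\phi_j'=-k_j\bar\phi_j-ia\phi_j$. A second differentiation gives $H\phi_j=-k_j^2\phi_j$.

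Let $e_1,e_2,\dots$ be obtained from the $\phi_j$ by the Gram-Schmidt process, let $P$ be the orthogonal projection onto their span, and write $X_{ij}=\langle e_i,Xe_j\rangle$. We set
\[
\gamma=\sum_jk_j|e_j\rangle\langle e_j|,\qquad B=P(L+\gamma^2)P.
\]
We have $H_{ij}=0$ for $i>j$ and $H_{jj}=-k_j^2$. Since $B$ and $a'$ are self-adjoint,
\begin{equation}\label{triangular}
L_{jj}=-k_j^2,\qquad H_{ij}=2B_{ij}\ \ (i<j),\qquad|B_{ij}|=h|a'_{ij}|\ \ \text{for all }i,j.
\end{equation}

\subsection{Completion of the square.}

We write $\tau=h\Tr$, and $\rho_R(x)=hR(x,x)$ for an operator $R$ of finite rank. Let $R=\sum R_j|u_j\rangle\langle u_j|$ be a finite sum with $R_j\ge0$ and orthonormal $u_j\in H^1$. Let $\Phi$ be the column vector with entries $(hR_j)^{1/2}u_j$, so that $\rho_R=|\Phi|^2$. Following the method of \cite{ReaSch}, define
\[
\Theta(x)=\frac1h\int_{-\infty}^x\Phi\Phi^*-\frac12{\rm diag}(R_j),\qquad v=h\Phi'+2\Theta\Phi.
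\]
The matrix $2\Theta$ increases from $-{\rm diag}(R_j)$ to ${\rm diag}(R_j)$, so $\|2\Theta\|\le\|R\|$.

\begin{lemma}\label{square}
The quantity $G(R)=\tau(LR)+\frac13\tau(R^3)+\frac18\int a^4$ satisfies
\[
G(R)=\int|v|^2+\frac18\int(a^2-4\rho_R)^2\ge0.
\]
Moreover, for every $c\ge0$,
\begin{equation}\label{LTineq}
\frac13\sum_j\big(\kappa_j(E)^2-c\big)_+^{3/2}\le\frac1{16}\int(E^2a^2-c)_+^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Since $h\Theta'=\Phi\Phi^*$, we have
\[
4h\re\int\Phi'^*\Theta\Phi=-2\int\rho_R^2,\qquad
4\int|\Theta\Phi|^2=\frac{4h}3\int(\Tr\Theta^3)'=\frac13\tau(R^3).
\]
Thus $\int|v|^2=\tau(p^2R)-2\int\rho_R^2+\frac13\tau(R^3)$, which is the identity. For $R=(\gamma^2-ch^2)_+^{1/2}$, \eqref{triangular} gives $\tau((L+ch^2)R)=-\tau(R^3)$. Hence
\[
\frac23\tau(R^3)\le\int\big((a^2-ch^2)\rho_R-2\rho_R^2\big)\le\frac18\int(a^2-ch^2)_+^2,
\]
which is \eqref{LTineq}.
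\end{proof}

We record the remainder for $c=0$ in two normalizations:
\begin{equation}\label{remainder}
\Delta(E)=\frac{E^4}{16}\int a^4-\frac13\sum_j\kappa_j(E)^3\ge0,\qquad\delta=G(\gamma)=2h^4\Delta(E).
\end{equation}

\section{The Spectral Action is Bounded by its Cosmological Term}\label{Bound}

Replacing $a$ by $\Lambda a$ reduces the heat trace to the case $\Lambda=1$. Accordingly we put
\[
\Def=\Def(a)=\frac12\int a^4\,dx-\Tr e^{-D^2}.
\]

\subsection{Summation of convex functions over the spectrum of $\mathbb{S}^3$.}

Let $\alpha(m)=\min(m^2,\frac16)$.

\begin{lemma}\label{quadrature}
If $F\ge0$ is convex on $(0,\infty)$ and decays rapidly at infinity, then
\[
\int_{1/10}^\infty\big(m^2-\tfrac{17}5\alpha\big)F\,dm\le\sum_m(m^2-\tfrac14)F(m)\le\int_{1/10}^\infty(m^2-\alpha)F\,dm.
\]
\end{lemma}

\begin{proof}
The function $F$ is a positive superposition of the functions $(y-m)_+$, so it suffices to treat these. Denote twelve times the three expressions by $S_-(y)$, $S(y)$ and $S_+(y)$.

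For $y\ge\frac32$, taking second differences shows that $S$ is the linear interpolation at the half-integers of the convex function $(y^2-\frac14)(y^2-\frac94)$. In the same range,
\[
\beta(y):=12\int_0^y\alpha(m)(y-m)\,dm=y^2-\frac{8}{6^{3/2}}\,y+\frac1{12},\qquad\frac8{6^{3/2}}=0.5443\ldots,
\]
and we have $S_+=y^4-\beta$ and $S_-\le y^4-\frac{17}5\beta+\frac{y}{100}$. Therefore
\[
S-S_-\ge0.9\,y^2-1.87\,y+0.84>0.
\]
Write $y=k+u$ with $k$ an integer and $|u|\le\frac12$. Then $S=k(k^2-1)(k+4u)$, and
\begin{align*}
y^4-S&=y^2+6u^2y^2+2uy(1-4u^2)-3u^2(1-u^2)\\
&\ge y^2+4u^2y^2-2|u|y\ge y^2-\tfrac14\ge\beta.
\end{align*}
So $S\le S_+$.

For $y\le\frac32$ we have $S=0\le S_+$. The $C^1$ function $S_-$ vanishes on $[0,\frac1{10}]$, is then concave and afterwards convex, and $S_-(\frac32)<0$. Hence $S_-\le0$ on $[0,\frac32]$.
\end{proof}

The function $Z_m$ need not be convex, so we express it as a difference of convex functions. Put
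\[
w(E)=2Ee^{-E^2},\qquad w_-(E)=\Big(\frac2{eE}-w(E)\Big)1_{E<1},\qquad w_+=w+w_-.
\]
Then $Z_m=\int(w_+-w_-)N_m\,dE$, and both $w_\pm$ satisfy the hypothesis of Lemma \ref{mdependence}(iii). We use the notation
\[
\langle F\rangle=\int_0^\infty\!\!\int_{1/10}^\infty F(m,E)\,N_m(E)\,dm\,dE.
\]
A product of nonnegative nonincreasing convex functions is convex. For $\varepsilon\ge0$, the upper bound of Lemma \ref{quadrature} for $w_+$ and the lower bound for $w_-$ thus give
\begin{equation}\label{convexsum}
\sum_m(m^2-\tfrac14)e^{-\varepsilon m}Z_m\le\Big\langle e^{-\varepsilon m}\big(m^2w-\alpha(w-\tfrac{12}5w_-)\big)\Big\rangle.
\end{equation}

\begin{lemma}\label{rays}
For $0<M\le\infty$ we have $\big\langle1_{m\le ME}\,\alpha\,(\frac{31}{32}w-\frac{12}5w_-)\big\rangle\ge0$.
\end{lemma}

\begin{proof}
After the substitution $m=\lambda E$ the expression becomes
\[
\int_0^\infty T(E)\,E\big(\tfrac{31}{32}w-\tfrac{12}5w_-\big)dE,\qquad
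T(E)=\int_0^M1_{\lambda E\ge1/10}\,\alpha(\lambda E)N_{\lambda E}(E)\,d\lambda.
\]
By Lemma \ref{mdependence}(ii), $T$ is nonnegative and nondecreasing. The factor multiplying $T$ changes sign once, from negative to positive. Its integral is positive, since
\[
\frac{31}{32}\int Ew=\frac{31\sqrt\pi}{64}>0.858,\qquad
\frac{12}5\int Ew_-=\frac{12}5\Big(\frac3e-\int_0^1e^{-E^2}dE\Big)<0.857.
\]
The assertion follows by comparing $T$ with its value at the change of sign.
\end{proof}

\subsection{The bound at all energy scales.}

\begin{theorem}\label{volumebound}
Let $c=1/3200$. For every $a\in\mathcal R$ and every $\Lambda>0$,
\[
\Tr e^{-D^2/\Lambda^2}\le\frac{\Lambda^4}2\int a^4\exp\Big(-\frac c{\Lambda^2a^2}\Big)dx.
\]
Consequently $S_\Lambda<f_4\Lambda^4\,\mathbf a_0$ for every admissible test function.
\end{theorem}

\begin{proof}
Let $\Lambda=1$. Since $\alpha\ge\frac1{100}$ for $m\ge\frac1{10}$, the inequality \eqref{convexsum} with $\varepsilon=0$ and Lemma \ref{rays} with $M=\infty$ give
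\begin{equation}\label{crude}
\tfrac14\Tr e^{-D^2}\le\langle(m^2-c)w\rangle.
\end{equation}
As $0\le m^2-c\le m\sqrt{m^2-c}$, \eqref{count} and \eqref{LTineq} bound the right side by
\[
\frac1{16}\iint w(E)(E^2a^2-c)_+^2\,dE\,dx=\frac18\int a^4e^{-c/a^2}dx.
\]
The last assertion follows by integration against $\mu$.
\end{proof}

Since $\|a\|_\infty$ can be arbitrarily small at fixed volume, the theorem also shows that the infimum of $S_\Lambda$ at fixed volume is zero.

\subsection{Summation with the correct second term.}

The proof above retains only a small part of the term $-\frac14$ in the multiplicities. We now recover all of it, using analyticity in $m$. In this subsection $C$ denotes absolute constants.

We have $\int_{1/10}^\kappa(m^2-c)\,dm\le\frac13\kappa^3-c\kappa$. Thus \eqref{count} and \eqref{crude} imply $\Def\ge4\int w\,(\Delta+cA)\,dE$. The monotonicity of $A$ and Theorem \ref{volumebound} then give
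\begin{equation}\label{apriori}
A(E)\le Ce^{E^2}\Def,\qquad\int\min(a^4,a^2)\,dx\le C\Def.
\end{equation}

\begin{lemma}\label{holomorphic}
The function $Z_m$ extends holomorphically to $|\arg m|<\pi/4$. In the region $|\arg m|\le\pi/6$, $\re m\ge\frac1{10}$, it decays rapidly and satisfies $|Z_m|\le C\Def$.
\end{lemma}

\begin{proof}
Set $Z_m=\sum e^{-z}$, the sum being over the zeros $z$ of $\det(1-zK_mK_m^T)$. They satisfy $|\arg z|\le2|\arg m|$ by Lemma \ref{mdependence}(i), and also $\sum|z|^{-1}\le\|a\|_1^2$ and $|z|\ge(\re m/\|a\|_\infty)^2$. This gives the decay. It also shows that the tails of the sum are locally uniformly small, so $Z_m$ is holomorphic by the argument principle.

In the stated region, $|e^{-z}|\le e^{-|z|/2}\le C\Psi(|z|^{-1})$ with the convex increasing function $\Psi(y)=y^2/(1+y)$. By the inequalities of Weyl and Horn \cite[Ch.~1]{Sim}, the moduli of the eigenvalues of a product are logarithmically majorized by the products of the singular values of the factors. Hence
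\[
|Z_m|\le C\sum_j\min(s_j^4,s_j^2),
\]
where, by \eqref{gauge}, the $s_j$ are the singular values of $K=K_{\re m}$.

Write $K=K^{(1)}+K^{(2)}$ with $K^{(1)}=1_{a\le1}K1_{a\le1}$. The Kato-Seiler-Simon inequality \cite[Thm.~4.1]{Sim} gives, for the Schatten norm of order $8$,
\begin{equation}\label{KSS}
\big\|F(x)\,|\tfrac d{dx}+m|^{-1/2}\big\|_{\mathfrak S_8}\le C\|F\|_8,\qquad m\ge\tfrac1{10}.
\end{equation}
Thus $\|K^{(1)}\|_{\mathfrak S_4}^4\le C\int_{a\le1}a^4$. By Young's inequality,
\[
\|K^{(2)}\|_{\mathfrak S_2}^2\le\int_{a(x)>1}\int_\R a(x)a(y)e^{-|x-y|/5}\,dy\,dx\le C\int_{a>1}a^2.
\]
We conclude from $s_{2j-1}(K)\le s_j(K^{(1)})+s_j(K^{(2)})$ and \eqref{apriori}.
\end{proof}

\begin{proposition}\label{sharpsum}
For every $a\in\mathcal R$ and $0<\varepsilon<1$, with $M_E=1+E/\varepsilon^2$,
\[
(1+C\varepsilon)\,\Def\ge\int_0^\infty w(E)\,(1-e^{-E/\varepsilon})\Big(4\Delta(E)+\sum_j\big(\kappa_j(E)-M_E\big)_+\Big)dE.
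\]
\end{proposition}

\begin{proof}
Let $F(m)=(m^2-\frac14)(1-e^{-\varepsilon m})Z_m$. The residue theorem for $F(m)\tan\pi m$ gives the Abel-Plana formula
\[
\sum_mF(m)=\int_1^\infty F\,dm-\sum_\pm\int_1^{1+e^{\pm i\pi/6}\infty}\frac{F(m)\,dm}{1+e^{\mp2\pi im}}.
\]
By Lemma \ref{holomorphic}, $|F(m)|\le C\varepsilon|m|^3\Def$ on the two rays and on $[\frac1{10},1]$. So $\sum_mF(m)\le\int_{1/10}^\infty F\,dm+C\varepsilon\Def$. Adding \eqref{convexsum}, we obtain
\begin{gather*}
\tfrac14\Tr e^{-D^2}\le\langle m^2w-\Gamma\rangle+C\varepsilon\Def,\\
\Gamma=e^{-\varepsilon m}\alpha\,(w-\tfrac{12}5w_-)+\tfrac14(1-e^{-\varepsilon m})w.
\end{gather*}
Since $\alpha\le\frac14$, we have $\Gamma\ge\alpha(w-\frac{12}5w_-)$. By Lemma \ref{rays}, the region $m\le E/\varepsilon^2$ therefore makes a nonnegative contribution to $\langle\Gamma\rangle$. In the complementary region,
\[
\Gamma\ge\tfrac14(1-e^{-E/\varepsilon})\,w\,1_{m>M_E}-e^{-\varepsilon m}w_-.
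\]
We use $Ew_-\le1_{E<1}$, Lemma \ref{mdependence}(ii), \eqref{count} and \eqref{apriori} to estimate the last term:
\[
\langle1_{m>E/\varepsilon^2}\,e^{-\varepsilon m}w_-\rangle\le\int_{\varepsilon^{-2}}^\infty N_\lambda(1)\int_0^1e^{-\varepsilon\lambda E}\,dE\,d\lambda\le\varepsilon A(1)\le C\varepsilon\Def.
\]
It remains to apply \eqref{count} to the nonnegative weight $m^2-\frac14(1-e^{-E/\varepsilon})1_{m>M_E}$, and to use $\int wE^4\,dE=2$ and $\Delta\ge0$.
\end{proof}

\section{Recovery of the Gradient Term from the Remainder}\label{Gradient}

The remainder $\delta$ cannot control $a'$ itself, since it is insensitive to very fast oscillations of small amplitude. We show that it controls the derivative of a nearby function, with the sharp constant. For $d>0$ define
\[
Q_d(a)=\inf\big\{\|\tilde a\|_{H^1}^2:\|\tilde a-a\|_4\le d\big\}.
\]

\begin{proposition}\label{gradient}
Consider sequences $a=a_n\in\mathcal R$ and $h=h_n\to0$, with the notation of \S\ref{LT}. Assume that $\int a^4$, $\delta/h^2$ and $h\sum k_j$ are bounded. Then for all fixed $d,M>0$,
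\[
Q_d(a)\le\frac{8\delta}{h^2}+4h\sum_j(k_j-Mh)_++o(1).
\]
\end{proposition}

The proof occupies this section. Limits are taken as $n\to\infty$, and the constants implicit in $\lesssim$ are independent of $n$. If there are no $k_j$, then $\int a^4=8\delta\to0$ and eventually $Q_d(a)=0$, so we discard this case.

Let $\Phi,\Theta,v$ be associated with $R=\gamma$, and put
\[
\rho=\rho_\gamma>0,\qquad q=2\sqrt\rho,\qquad r=a^2-q^2.
\]
Lemma \ref{square} and the hypotheses give
\begin{equation}\label{basic}
\|v\|_2+\|r\|_2\lesssim h,\qquad\|q\|_2+\|q\|_4\lesssim1,\qquad\|a-q\|_4^4\le\|r\|_2^2\to0.
\end{equation}

\subsection{Operator bounds.}

Let $\omega$ be the smallest number $\ge1$ such that $a^2\le\frac12p^2+\omega^2$ as quadratic forms. Write $L=L_+-L_-$ and $\gamma_0=L_-^{1/2}$, which has finite rank. The norms of $\gamma$ and $\gamma_0$ are at most $\omega$.

Complete the $e_j$ to an orthonormal basis, with $k_j=0$ for the new vectors, and let $\mu_j$ be the spectral measure of $L$ in the state $e_j$. Since $\delta\ge G(\gamma)-G(\gamma_0)$, we have
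\begin{equation}\label{Klein}
h\sum_j\int\Big(\frac13\big(k_j-\sqrt{\lambda_-}\big)^2\big(k_j+2\sqrt{\lambda_-}\big)+k_j\lambda_+\Big)d\mu_j(\lambda)\le\delta\lesssim h^2.
\end{equation}
The nonzero $k_j$ are at least $h/10$, so $\|PL_+P\|\lesssim1$. Together with $p^2\le2(L+\omega^2)$ and the inequality $h|F(x)|^2\le\|F\|_2\|pF\|_2$, this gives
\begin{equation}\label{opbounds}
\|pP\|\lesssim\omega,\qquad\rho_P\lesssim\omega,\qquad q\lesssim\omega.
\end{equation}
For $k_j>0$ we have $Be_j=P(k_j^2-\gamma_0^2)e_j+PL_+Pe_j$, and $\|PL_+Pe_j\|^2\lesssim\langle e_j,L_+e_j\rangle$. So \eqref{Klein} also yields
\begin{equation}\label{Bbound}
h\sum_jk_j\|Be_j\|^2\lesssim\omega^2h^2.
\end{equation}

\subsection{The density varies slowly.}

\begin{lemma}\label{slow}
The sequence $\omega$ is bounded. There are positive functions $b$ such that $b^3$ is bounded in $H^1$, $b$ is bounded in $L^4$, and $\|q-b\|_\infty\to0$. Moreover,
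\begin{equation}\label{current}
a'\rho=u-J',\qquad\text{where}\quad\|u/\sqrt\rho\|_2\lesssim1,\quad|J|\le\sqrt\rho\,|v|.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\im(\Phi^*h\Phi')=\im(\Phi^*v)$. From $h^2e_j''=-(a^2+iha')e_j-He_j$ and \eqref{triangular} we obtain
\[
a'\rho+J'=u,\qquad u=-2\sum_jk_j\im\Big(\bar e_j\sum_{i<j}B_{ij}e_i\Big).
\]
The Cauchy-Schwarz inequality in $j$ and \eqref{Bbound} give
\[
\int\frac{u^2}\rho\le\frac4h\sum_jk_j\|Be_j\|^2\lesssim\omega^2.
\]
Thus \eqref{current} will follow once $\omega$ is shown to be bounded.

Since $\rho=q^2/4$, the identity $a'\rho+J'=u$ can be rewritten as
\[
\tfrac1{12}(q^3)'=u+(a-q)\rho'-\big((a-q)\rho+J\big)'.
\]
We have $q|a-q|\le|r|$, and $h\Phi'=v-2\Theta\Phi$ implies
\begin{equation}\label{rhoprime}
h|\rho'|\le q|v|+2\omega\rho.
\end{equation}
Hence $|(a-q)\rho'|\le h^{-1}|r|(|v|+\omega q)$. Using \eqref{basic} and \eqref{opbounds} we find
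\begin{equation}\label{decomp}
(q^3)'=F_1+F_2'+F_3,\qquad\|F_1\|_2\lesssim\omega^2,\quad\|F_2\|_2\lesssim\omega h,\quad\|F_3\|_1\lesssim h.
\end{equation}

Put $\ell=h/\omega$ and $b(x)^3=\ell^{-1}\int_x^{x+\ell}q^3$. Then $\|b\|_4\le\|q\|_4$, and
\[
\|(b^3)'\|_2\le\|F_1\|_2+2\ell^{-1}\|F_2\|_2+\ell^{-1/2}\|F_3\|_1\lesssim\omega^2.
\]
Therefore $\|b\|_\infty^5\lesssim\int b^2|(b^3)'|\lesssim\omega^2$. The mean of $a^2=q^2+r$ over any interval $I$ of length $\ell$ is thus at most
\[
\|b\|_\infty^2+\ell^{-1/2}\|r\|_2\lesssim\omega^{4/5}.
\]
Summing the inequality $\sup_I|F|^2\le2\ell^{-1}\int_I(|F|^2+\ell^2|F'|^2)$ over such intervals, we get the form bound $a^2\lesssim\omega^{4/5}(1+p^2/\omega^2)$. For large $\omega$ this contradicts the minimality of $\omega$. So $\omega\lesssim1$, and $b^3$ is bounded in $H^1$.

By \eqref{decomp}, we also have
\[
\|q^3-b^3\|_2\le\ell\|F_1\|_2+2\|F_2\|_2+\ell^{1/2}\|F_3\|_1\lesssim h.
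\]
Take any points $y=y_n$, and pass to a subsequence along which $b(y)$ has a limit $\beta$. As functions of $z$, $b(y+hz)\to\beta$ locally uniformly, and hence $q(y+hz)^3\to\beta^3$ in $L^2_{loc}$. By \eqref{rhoprime}, the functions $q(y+hz)$ are bounded in $H^1_{loc}$, so they converge to $\beta$ locally uniformly. Since the points were arbitrary, $\|q-b\|_\infty\to0$.
\end{proof}

\subsection{A local Weyl law.}

Fix a nonnegative $g\in C_c^\infty(0,\infty)$, with $g(0)=0$, and define
\[
\xi_y(z)=h\,g(\gamma)(y+hz,y),\qquad\Xi_\beta(z)=\frac1{2\pi}\int e^{itz}g\big((\beta^2-t^2)_+^{1/2}\big)dt.
\]
The Schwartz function $\Xi_\beta$ depends smoothly on $\beta$. We put $\nu(\beta)=\|\Xi_\beta\|_2^2$.

\begin{lemma}\label{Weyl}
We have $\sup_y\|\xi_y-\Xi_{b(y)}\|_{H^1(dz)}\to0$.
\end{lemma}

\begin{proof}
Let $\Omega=(1+L_+)^{1/2}$. The form $\Omega^2$ is uniformly comparable to $1+p^2$, and $\|\Omega P\|\lesssim1$. Put $X=g(\gamma)-g(\gamma_0)$. As $g$ is Lipschitz and vanishes near $0$, \eqref{Klein} gives
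\[
\|\Omega X\|_{\mathfrak S_2}^2=\sum_j\int(1+\lambda_+)\big(g(k_j)-g(\sqrt{\lambda_-})\big)^2d\mu_j\lesssim h.
\]
Since $g(\gamma_0)(\Omega-1)=0$, we have $\Omega X\Omega=\Omega X+\Omega PX(\Omega-1)$, which tends to zero in norm. In the variable $z=(x-y)/h$, this says that $X\to0$ as an operator from $H^{-1}$ to $H^1$. Now $\xi_y$ is the image under $g(\gamma)$ of the Dirac mass at $z=0$, which lies in $H^{-1}$. So we may replace $g(\gamma)$ by $g(\gamma_0)$.

Take points $y=y_n$ with $b(y)\to\beta$. In the variable $z$,
\[
L=-\partial_z^2-q(y+hz)^2-r(y+hz).
\]
The first potential is bounded and converges locally uniformly to $\beta^2$, and the second tends to zero in $L^2(dz)$. For a large constant $C$, the operators $L+C:H^1\to H^{-1}$ are therefore uniformly coercive and converge strongly to $-\partial_z^2-\beta^2+C$. Their inverses converge strongly as well. Write
\[
g(\gamma_0)=(L+C)^{-1}F(L)(L+C)^{-1},\qquad F\in C_c^\infty(\R).
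\]
The middle factor converges strongly on $L^2$. Hence $g(\gamma_0)\to g((\beta^2+\partial_z^2)_+^{1/2})$ strongly from $H^{-1}$ to $H^1$, which proves the lemma.
\end{proof}

\subsection{The sharp constant.}

Fix $0<\eta<1$. The sets $\{b\ge\eta\}$ have bounded measure, and on them $\|b'\|_2\lesssim1$ and, for large $n$, $\rho\gtrsim1$.

\begin{lemma}\label{sharp}
If the real functions $\sigma=\sigma_n$ are bounded in $H^1$ and vanish outside $\{b\ge\eta\}$, then
\[
\Big(\int b'\sigma\Big)^2\le\frac{8\delta}{(1-\eta)h^2}\,\|\sigma\|_2^2+o(1).
\]
\end{lemma}

\begin{proof}
Choose $g$, independently of $n$, such that $2kg(k)^2\le1$, with equality on a large compact subinterval of $(0,\infty)$. Since
\[
\frac1{2\pi}\int_{-\beta}^\beta\frac{dt}{2\sqrt{\beta^2-t^2}}=\frac14,
\]
we can arrange that $\nu(b)\ge\frac14(1-\eta)$ on $\{b\ge\eta\}$. The functions $\varphi=\sigma/\nu(b)$, extended by zero, are bounded in $L^\infty\cap W^{1,1}$. Put $Y=g(\gamma)\,\varphi\,g(\gamma)$. We shall evaluate $\tau(a'Y)$, and then bound it by the remainder.

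The density of $Y$ is
\[
\rho_Y(x)=\frac1h\int\varphi(y)\,\Big|\xi_y\Big(\frac{x-y}h\Big)\Big|^2dy.
\]
By Lemma \ref{Weyl}, replacing $\xi_y$ by $\Xi_{b(y)}$ changes $\rho_Y$ and $h\rho_Y'$ by $o(1)$ in $L^1$. They then become $\int U(x-hz,z)\,dz$ and $\int(\partial_2U)(x-hz,z)\,dz$, where $U(y,z)=\varphi(y)|\Xi_{b(y)}(z)|^2$. The $L^1(dy)$ norms of $\partial_1U$ and $\partial_1\partial_2U$ are $\lesssim(1+|z|)^{-3}$. So replacing $x-hz$ by $x$ costs $O(h)$ in $L^1$, and leaves $\sigma$ and $0$ respectively. Thus
\begin{equation}\label{L1}
\|\rho_Y-\sigma\|_1+\|h\rho_Y'\|_1\to0.
\end{equation}

Because $g$ vanishes near $0$, $\rho_Y$ is a Hermitian form in $\Phi$ with a uniformly bounded constant matrix. It follows that $|\rho_Y|\lesssim\rho$ and $h|\rho_Y'|\lesssim\rho+\sqrt\rho\,|v|$, and hence $|h\rho_Y'|^2/\rho\lesssim|h\rho_Y'|+|v|^2$. The function $\zeta=(\rho_Y-\sigma)/\rho$ is therefore bounded, and $\|\sqrt\rho\,\zeta\|_2\to0$ by \eqref{L1}. By \eqref{rhoprime},
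\[
h\sqrt\rho\,|\zeta'|\lesssim\frac{|h\rho_Y'|}{\sqrt\rho}+h|\sigma'|+\sqrt\rho\,|\zeta|+|v|,
\]
which also tends to zero in $L^2$. Using \eqref{current} and $\|v\|_2\lesssim h$, we get
\[
\int a'(\rho_Y-\sigma)=\int u\zeta+\int J\zeta'\to0.
\]
Since $a-b\to0$ in $L^2(\{b\ge\eta\})$, an integration by parts now gives
\begin{equation}\label{pairing}
\tau(a'Y)=\int a'\rho_Y=\int b'\sigma+o(1).
\end{equation}

Let $\sum^*$ denote summation over the pairs $i,j$ with $k_i,k_j\ge\min\operatorname{supp}g$, and set
\[
T=h\,{\sum}^*\frac{|B_{ij}|^2}{k_i+k_j}.
\]
Define $X_{ij}=-B_{ij}/(k_i+k_j)$ for these pairs, and $X_{ij}=0$ otherwise. By \eqref{Bbound}, $\|X\|_{\mathfrak S_2}^2\lesssim h$. Hence $\gamma+X\ge0$ for large $n$, and $|\tau(X^3)|\le\|X\|\,\tau(X^2)=o(T)$. Lemma \ref{square} gives
\[
0\le G(\gamma+X)=\delta+\tau(BX)+\tau(\gamma X^2)+\tfrac13\tau(X^3)=\delta-T+\tfrac12T+o(T).
\]
So $T\le(2+o(1))\delta$. On the other hand, $2kg(k)^2\le1$ and Lemma \ref{Weyl} imply
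\begin{align*}
h\,{\sum}^*(k_i+k_j)|Y_{ij}|^2&\le h\sum_jg(k_j)^2\|\varphi e_j\|_2^2\\
&=\int\varphi(y)^2\|\xi_y\|_2^2\,dy\le\frac{4\|\sigma\|_2^2}{1-\eta}+o(1).
\end{align*}
By the last identity in \eqref{triangular} and the Cauchy-Schwarz inequality, $\tau(a'Y)^2$ is at most $T/h^2$ times this quantity. In view of \eqref{pairing}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
Choose a smooth function $\theta$ with $0\le\theta'\le1$, $\theta=0$ on $[0,\eta]$, and $\theta'=1$ on $[2\eta,\infty)$. Let $\chi\ge0$ be a smooth even mollifier of fixed width $\ell_0$, and put $\tilde a=\chi*\theta(b)$.

For large $n$ we have $0\le q-\theta(b)\le\min(q,3\eta)$, so $\|q-\theta(b)\|_4^4\le9\eta^2\|q\|_2^2$. For fixed $\eta$, the functions $\theta(b)$ are bounded in $H^1$. Taking first $\eta$ and then $\ell_0$ small, and using \eqref{basic}, we obtain $\|\tilde a-a\|_4\le d$ for large $n$.

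Apply Lemma \ref{sharp} to $\sigma=\theta'(b)\,(\chi*\tilde a')$. We have $\int b'\sigma=\|\tilde a'\|_2^2$ and $\|\sigma\|_2\le\|\tilde a'\|_2$. Hence
\[
\|\tilde a'\|_2^2\le\frac{8\delta}{(1-\eta)h^2}+o(1).
\]
Finally, $\gamma\le(\gamma-Mh)_++MhP$ and $\rho_P\lesssim1$, so
\[
\|\tilde a\|_2^2\le\int_{b\ge\eta}4\rho\le4h\sum_j(k_j-Mh)_++O(h).
\]
Since $\eta$ is arbitrarily small and $\delta/h^2$ is bounded, the proposition follows.
\end{proof}

\section{The Einstein-Hilbert Limit and the Round Sphere}\label{Main}

For an admissible test function and $a\in\mathcal R$, we define
\[
I_\Lambda(a)=\frac{f_4\Lambda^4\,\mathbf a_0-S_\Lambda(a)}{f_2\Lambda^2}.
\]
It is positive by Theorem \ref{volumebound}. For fixed $a$ it tends to $\frac14\|a\|_{H^1}^2$, by \eqref{expansion}.

\subsection{Convergence to the Einstein-Hilbert action.}

\begin{proposition}\label{liminf}
Let $\Lambda_n\to\infty$, and let $a_n\in\mathcal R$ have bounded volume. Then for every $d>0$,
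\[
\liminf I_{\Lambda_n}(a_n)\ge\tfrac14\liminf Q_d(a_n).
\]
\end{proposition}

\begin{proof}
Put $Q=\liminf Q_d(a_n)$. First let $f(u)=e^{-u}$, so that $I_\Lambda(a)=\Lambda^{-2}\Def(\Lambda a)$. Passing to a subsequence, we may assume that $I_{\Lambda_n}(a_n)$ has a finite limit.

Apply Proposition \ref{sharpsum} to the scale factor $\Lambda_na_n$. Fix $E$, and use the notation of \S\ref{LT} for $a_n$ with $h=1/(\Lambda_nE)$. By \eqref{remainder}, the last factor of the integrand equals
\[
\frac{\Lambda_n^2E^2}4\Big(\frac{8\delta}{h^2}+4h\sum_j(k_j-M_Eh)_+\Big).
\]
By \eqref{apriori}, $h\sum k_j$ is bounded. Proposition \ref{gradient} therefore applies along any subsequence on which the expression in parentheses is bounded, so the lower limit of this expression is at least $Q$. Fatou's lemma gives
\[
(1+C\varepsilon)\lim I_{\Lambda_n}(a_n)\ge\frac Q4\int_0^\infty w(E)(1-e^{-E/\varepsilon})E^2\,dE.
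\]
The integral tends to $1$ as $\varepsilon\to0$.

For general $f$, $I_\Lambda$ is the average of the positive Gaussian functionals at the scales $\Lambda/\sqrt s$, with respect to the probability measure $d\mu(s)/(f_2s)$. A second application of Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{Gamma}
As $\Lambda\to\infty$, the functionals $I_\Lambda$ $\Gamma$-converge, on the nonnegative functions in $L^4(\R)$, to the Einstein-Hilbert functional
\[
I(a)=\frac14\int(a'^2+a^2)\,dx,\qquad I(a)=\infty\ \text{ if }a\notin H^1.
\]
That is, let $\Lambda_n\to\infty$ and $0\le a\in L^4$. Every sequence $a_n\in\mathcal R$ converging to $a$ in $L^4$ satisfies $\liminf I_{\Lambda_n}(a_n)\ge I(a)$, and for some such sequence $I_{\Lambda_n}(a_n)\to I(a)$.
\end{theorem}

\begin{proof}
For large $n$ we have $Q_d(a_n)\ge Q_{2d}(a)$. By weak lower semicontinuity of the $H^1$ norm, $Q_{2d}(a)\to4I(a)$ as $d\to0$. So the inequality follows from Proposition \ref{liminf}.

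The set $\mathcal R$ contains $F+\varepsilon\sech x$ whenever $0\le F\in C_c^\infty$ and $\varepsilon>0$. It is therefore dense among the nonnegative functions in $H^1$ and in $L^4$. Since $I_\Lambda\to I$ pointwise on $\mathcal R$, a diagonal choice gives the required sequence.
\end{proof}

\subsection{The extremal metrics at fixed volume.}

We use the sharp inequality of Sz.-Nagy \cite{Nag} in the form
\begin{equation}\label{Nagy}
\|F\|_{H^1}^2\ge\frac4{\sqrt3}\,\|F\|_4^2.
\end{equation}
Equality holds exactly for the multiples of the translates of $\sech x$. Minimizing sequences with fixed $L^4$ norm are relatively compact in $H^1$ up to translations \cite{Lio}.

A translation in $x$ changes the metric by a diffeomorphism. Since $S_\Lambda(a)$ depends only on $\Lambda a$, we may normalize the volume to be $8\pi^2/3$, that of the unit sphere, which means $\int a^4=\frac43$. The general formula \eqref{intro2} follows by scaling.

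\begin{theorem}\label{round}
Let $f$ be admissible. The supremum of the spectral action over all smooth Robertson-Walker metrics on $\mathbb S^4$ of volume $8\pi^2/3$ satisfies
\[
\sup S_\Lambda=S_\Lambda(\sech)+o(\Lambda^2)=\tfrac23f_4\Lambda^4-\tfrac23f_2\Lambda^2+o(\Lambda^2).
\]
Suppose that $\Lambda_n\to\infty$ and that $a_n\in\mathcal R$ have this volume and satisfy
\[
S_{\Lambda_n}(a_n)\ge S_{\Lambda_n}(\sech)-o(\Lambda_n^2).
\]
Then, after translations, $a_n\to\sech$ in $L^4$, and for every $k$ the $k$-th eigenvalue of $D^2$ converges to that of the round sphere.
\end{theorem}

\begin{proof}
By \eqref{Nagy}, $Q_d(a)\ge\frac4{\sqrt3}(\|a\|_4-d)^2$ for small $d$, and the right side tends to $\frac83$ as $d\to0$. Proposition \ref{liminf} thus gives $\liminf I_{\Lambda_n}(a_n)\ge\frac23$ for every sequence of the prescribed volume. Since $I_\Lambda(\sech)\to\frac23$, the first assertion follows.

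Under the second hypothesis, $I_{\Lambda_n}(a_n)\to\frac23$. Applying Proposition \ref{liminf} to subsequences, we get $\limsup Q_d(a_n)\le\frac83$ for every $d$. Hence there are functions $\tilde a_n$ with $\|\tilde a_n-a_n\|_4\to0$ and $\limsup\|\tilde a_n\|_{H^1}^2\le\frac83$. Replacing them by their absolute values, we may take them nonnegative. They form a minimizing sequence for \eqref{Nagy}, so after translations $a_n\to\sech$ in $L^4$.

It follows that $\sqrt{a_n}\to\sqrt{\sech}$ in $L^8$. By \eqref{KSS}, the operators $K_m$ converge in norm, uniformly for $m\ge\frac32$. Thus $D^{-1}$, realized on the cylinder as in Lemma \ref{separation}, converges in norm, and the eigenvalues converge.
\end{proof}

\subsection{The role of the test function.}\label{sharpcutoff}

Theorems \ref{volumebound} and \ref{round} fail for test functions close to a sharp cutoff. Suppose that $1_{[0,1]}\le f\le1_{[0,1+\varepsilon]}$, and consider the chain of small spheres
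\[
a(x)=\frac{2(1+\varepsilon)}\Lambda\sum_{i=1}^N\sech(x-iT).
\]
A round sphere of radius $2(1+\varepsilon)/\Lambda$ has eight Dirac eigenvalues of modulus $\Lambda/(1+\varepsilon)$, which come from $E_1(\frac32)$. As $T\to\infty$, the operator $K_{3/2}$ of the chain approaches a direct sum of $N$ copies of that of the sphere. So $S_\Lambda\ge8N$ for large $T$, whereas the limit of $f_4\Lambda^4\mathbf a_0$ is at most $\frac{16}3(1+\varepsilon)^6N$. The action thus exceeds its cosmological term by a factor close to $\frac32$. Taking $N$ of order $\Lambda^4$, such chains beat the round sphere of the same volume at leading order.

\section{Conclusions}\label{Conclusions}

We have treated the spectral action for Robertson-Walker metrics on $\mathbb S^4$ as a functional of an arbitrary scale factor. For admissible test functions it lies below its cosmological term at every energy scale, and the normalized difference $\Gamma$-converges to the Einstein-Hilbert action. At fixed volume and large $\Lambda$, oscillations, thin necks and fragmentation cannot improve on the round sphere at the order of the Einstein-Hilbert term. In particular, Euclidean de Sitter space asymptotically maximizes the entropy of \cite{ChaConSui} among these metrics, and is the only possible limit of near-maximizers. The example in \S\ref{sharpcutoff} shows that these conclusions depend on the shape of the test function, which the moments $f_4$ and $f_2$ do not detect.

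We have not proved that the round sphere is an exact maximizer at finite $\Lambda$. This would be a four-dimensional counterpart of the conjecture in \cite{FWW}. Our proofs also use the ${\rm SO}(4)$ symmetry, and we do not know whether \eqref{intro1} and \eqref{intro2} hold on the whole conformal class of the round metric.

\end{document}
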